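\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{A short proof of the curvature criterion\\ for symplectic geodesic symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2024, P.~Bieliavsky and M.~Willaert found a recursive sequence of curvature conditions that holds when the geodesic symmetries of a symplectic connection are symplectomorphisms, and that characterizes this property among analytic connections.

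In this note we derive their theorem from one identity: the conditions express the vanishing of the odd derivatives of a single matrix function of one variable. The proof needs analyticity only along individual geodesics. As a complement, we deduce that the characterization is valid for all smooth connections.
\end{abstract}

\tableofcontents

\section{Introduction}

A torsionfree connection on a manifold $M$ attaches to each point $x$ a local involution $s_x$, which reverses the geodesics through $x$. Asking these involutions to preserve a tensor constrains the curvature. For a Riemannian metric one obtains the locally symmetric spaces, and for the Riemannian volume the larger class studied by D'Atri and Nickerson \cite{DN}. For the K\"ahler form of an almost Hermitian manifold, Sekigawa and Vanhecke \cite{SV} showed that only locally Hermitian symmetric spaces occur.

In \cite{BW}, Bieliavsky and Willaert treat a symplectic form with no metric present. They say that a symplectic connection is of \emph{S-type} when all the $s_x$ preserve the form. Their main result is the following.

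\begin{theorem}[Bieliavsky--Willaert]\label{main}
Let $(M,\omega,\nabla)$ be a Fedosov manifold with curvature $R$, and let $x\in M$. Given $X\in T_xM$, let $\gamma$ be the geodesic with $\dot\gamma(0)=X$, let $\nabla_X$ be the covariant derivative along $\gamma$, and put $\Pi=R(\dot\gamma,\cdot\,)\dot\gamma$. Evaluating at $x$, define endomorphisms of $T_xM$ by
\begin{align}
Q^r&=(r-1)\nabla_X^{r-2}\Pi+\sum_{q=2}^{r-2}\binom{r-1}{q+1}(\nabla_X^{r-2-q}\Pi)\,Q^q
&&(r\geq2),\label{Q}\\
P^r&=(r+2)Q^r+\sum_{q=2}^{(r-1)/2}\binom{r+2}{q+1}(Q^q)^\top Q^{r-q}
&&(r\geq3\text{ odd}),\label{P}
\end{align}
where empty sums are zero and $\top$ is the symplectic adjoint.
\begin{enumerate}
\item[(i)] If $s_x^*\omega=\omega$ near $x$, then $P^r\in\mathfrak{sp}(T_xM,\omega_x)$ for all $X\in T_xM$ and all odd $r\geq3$.
\item[(ii)] If $\nabla$ is analytic at $x$ and $P^r\in\mathfrak{sp}(T_xM,\omega_x)$ for all $X\in T_xM$ and all odd $r\geq3$, then $s_x^*\omega=\omega$ near $x$.
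\end{enumerate}
\end{theorem}

The proof in \cite{BW} uses normal coordinates adapted to $X$. It separates the components of $\omega$ into a radial and a transverse family, weighted by different powers of $t$ and required to have opposite parities. Each family is differentiated, with the low orders treated apart. The two resulting systems are merged by proving that $Q^qX=0$ for all $q\ge2$, and the merged system is then rewritten in terms of $P^r$.

Our purpose is to give a simpler proof. Read $J(t)=t\,(d\exp_x)_{tX}$ in a parallel frame. Invariance of $\omega$ means that $J^\top J$ is even, and the theorem reduces to the identity
\[
(J^\top J)^{(r+2)}(0)=P^r+(P^r)^\top\qquad(r\text{ odd}).
\]
The adapted coordinates, the two families, the relations $Q^qX=0$ and the intermediate system all disappear. Formulas \eqref{Q} and \eqref{P} are just the Leibniz rule for $\Pi J$ and half of the Leibniz rule for $J^\top J$. The whole argument is in Section~\ref{proof}.

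We share with \cite{BW} the use of the Jacobi equation and of Taylor coefficients along geodesics. The operator $J^\top J$ is borrowed from Riemannian geometry, where it is the classical expression of the metric in normal coordinates (see for instance \cite{JW}). Jacobi fields were applied to symplectic symmetries and reflections in \cite{SV,CV}, and the normal expansion of $\omega$ was studied in \cite{GRS}. For an arbitrary torsionfree connection, the Taylor series of $J(t)/t$ was computed by Gavrilov, whose recursion \cite[(12)]{Ga} is \eqref{Q} up to factorials. None of these results is assumed in our proof.

The last two sections contain complements, which are not needed for Theorem~\ref{main}. The first removes the analyticity hypothesis from the characterization of S-type connections.

\begin{theorem}\label{smooth}
In Theorem~\ref{main}(ii), analyticity can be replaced by the assumption that $P^3\in\mathfrak{sp}$ for all tangent vectors at all points near $x$. Hence a smooth symplectic connection is of S-type if and only if $P^r\in\mathfrak{sp}$ for all $X\in TM$ and all odd $r\geq3$.
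\end{theorem}

The second recovers the examples of \cite{BW} without computing any $Q^r$. For surfaces, the statement in \cite{BW} assumes analyticity.

\begin{corollary}\label{examples}
The following connections are of S-type:
\begin{enumerate}
\item[(i)] all Ricci-type connections;
\item[(ii)] all smooth preferred connections on symplectic surfaces.
\end{enumerate}
\end{corollary}

\section{Preliminaries}

\begin{definition}
A \textbf{Fedosov manifold} $(M,\omega,\nabla)$ consists of a symplectic manifold and a \textbf{symplectic connection}, that is, a torsionfree connection for which $\omega$ is parallel. Its curvature is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$.
\end{definition}

\begin{definition}
Let $B=-B$ be an open star-shaped neighborhood of $0$ in $T_xM$ that $\exp_x$ maps diffeomorphically onto an open set $U$. We call $U$ a \textbf{symmetric normal neighborhood} of $x$. The \textbf{geodesic symmetry} $s_x:U\to U$ sends $\exp_xY$ to $\exp_x(-Y)$.
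\end{definition}

\begin{definition}
The \textbf{symplectic adjoint} of $A\in\End(T_xM)$ is given by $\omega_x(A^\top u,v)=\omega_x(u,Av)$. Thus $(AC)^\top=C^\top A^\top$ and $A^{\top\top}=A$, and $A$ lies in $\mathfrak{sp}(T_xM,\omega_x)$ exactly when $A+A^\top=0$.
\end{definition}

A connection is \textbf{analytic at $x$} if its Christoffel symbols are real analytic in some chart around $x$. We shall use Cauchy's theorem that every solution of an ordinary differential equation $y'=F(t,y)$ with $F$ real analytic is real analytic.

\begin{remark}
The introduction of \cite{BW} calls $X$ a vector field. The derivatives of $\Pi$ are defined in \cite[Section~3]{BW} along a geodesic, as above, and this is how they must be read. Indeed, on the unit sphere $S^2$, which is of S-type, an arbitrary vector field would give $\tr P^3=-10\,X(|X|^2)$, which need not vanish.
\end{remark}

\section{The curvature conditions as a parity condition}\label{proof}

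In this section we prove Theorem~\ref{main}. Fix a symmetric normal neighborhood $U=\exp_x(B)$ and write $V=T_xM$.

\subsection{The Jacobi matrix}

For $X\in V$, consider $\gamma(t)=\exp_x(tX)$ on the symmetric interval $I=\{t\mid tX\in B\}$. Identify each $T_{\gamma(t)}M$ with $V$ by parallel transport. Then $\nabla_X$ becomes $d/dt$, and $\omega$ becomes the constant form $\omega_x$. Define $J,G:I\to\End(V)$ by
\[
J(t)=t\,(d\exp_x)_{tX},\qquad G=J^\top J .
\]

\begin{lemma}\label{even}
One has $s_x^*\omega=\omega$ on $U$ if and only if $G$ is even for every $X\in V$.
\end{lemma}

\begin{proof}
Let $\Omega=\exp_x^*\omega$. Since $\exp_x$ conjugates $s_x$ to $-\Id$ and $\Omega$ is a $2$-form, invariance means that $\Omega_{-Y}=\Omega_Y$ for all $Y\in B$. The claim follows from
\[
\omega_x(G(t)u,v)=\omega_x(J(t)u,J(t)v)=t^2\,\Omega_{tX}(u,v).\qedhere
\]
\end{proof}

\subsection{The recursion operators as derivatives}

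Put $Q^0=\Id$ and $Q^1=P^1=0$. The leading terms of \eqref{Q} and \eqref{P} are then absorbed by starting both sums at $q=0$.

\begin{lemma}\label{identity}
One has $G'(0)=0$, and $G^{(r+2)}(0)=P^r+(P^r)^\top$ for every odd $r\geq1$.
\end{lemma}

\begin{proof}
We have $J(t)u=\partial_sc(0,t)$ for the family of geodesics $c(s,t)=\exp_x(t(X+su))$. As $\nabla$ is torsionfree,
$\nabla_t\nabla_t\partial_sc=\nabla_t\nabla_s\partial_tc=R(\partial_tc,\partial_sc)\partial_tc$. Therefore
\begin{equation}\label{jacobi}
J''=\Pi J,\qquad J(0)=0,\qquad J'(0)=\Id .
\end{equation}
In particular $G'(0)=0$, $J'(0)=Q^0$ and $J''(0)=Q^1$. For $r\geq2$, the Leibniz rule for $\Pi J$ gives
\[
J^{(r+1)}(0)=\sum_{q=0}^{r-2}\binom{r-1}{q+1}\,\Pi^{(r-2-q)}(0)\,J^{(q+1)}(0).
\]
This is the recursion \eqref{Q}, so $J^{(r+1)}(0)=Q^r$ for all $r\geq0$. The Leibniz rule for $J^\top J$ now gives
\[
G^{(r+2)}(0)=\sum_{q=0}^{r}\binom{r+2}{q+1}(Q^q)^\top Q^{r-q}.
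\]
For odd $r$, the terms with $q<r/2$ add up to $P^r$. The others add up to $(P^r)^\top$, because $q\mapsto r-q$ takes each term to its adjoint.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{identity}, all the $P^r$ lie in $\mathfrak{sp}(V,\omega_x)$ if and only if all odd derivatives of $G$ vanish at $0$.

(i) Choose $U$ on which $s_x^*\omega=\omega$. By Lemma~\ref{even}, $G$ is even, so its odd derivatives vanish at $0$.

(ii) Choose $U$ inside a chart in which $\nabla$ is analytic, and let $X\in V$. The geodesic $\gamma$ and the parallel frames along it solve analytic differential equations, so $\Pi$ is analytic on $I$. By \eqref{jacobi}, so are $J$ and $G$. The analytic function $G(t)-G(-t)$ has zero Taylor series at $0$, hence vanishes on $I$. By Lemma~\ref{even}, $s_x^*\omega=\omega$ on $U$.
\end{proof}

\section{Connections that are not assumed analytic}

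The proof of (ii) used the analyticity of $\nabla$ only to make $\Pi(t)$ analytic. We now show that the first curvature condition has the same effect. The model is Szab\'o's theorem \cite{Sz} that a Riemannian metric with cyclic parallel Ricci tensor is analytic. The method is the classical prolongation of the Killing equation for quadratic first integrals (see \cite{Th,Tm}), whose algebraic part is the next lemma.

\begin{lemma}\label{killing}
Let $T(a,b,c;v,w)$ be a $5$-linear form on $V$, symmetric in $(a,b,c)$ and in $(v,w)$. If $T(a,b,v;v,v)=0$ identically, then $T=0$.
\end{lemma}

\begin{proof}
The polynomial $p(a,v)=T(a,a,a;v,v)$ satisfies $p(a+v,v)=p(a,v)$. Taking $v=u+sa$ with $s\in\mathbb R$, we get
\[
s^3p(a,u+sa)=p(v-u,v)=-p(u,u+sa).
\]
The right side has degree at most $2$ in $s$, while the coefficient of $s^3$ on the left is $p(a,u)$. So $p=0$, and $T=0$ by polarization.
\end{proof}

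\begin{proof}[Proof of Theorem~\ref{smooth}]
Choose $U$ so that the condition on $P^3$ holds throughout $U$. The tensor $\underline R(Y,Z,v,w)=\omega(R(Y,Z)v,w)$ is symmetric in $(v,w)$ because $\nabla\omega=0$. By the first Bianchi identity,
\[
\omega(\Pi Y,Z)+\omega(Y,\Pi Z)=\underline R(X,Y,Z,X)+\underline R(Z,X,Y,X)=-\underline R(Y,Z,X,X).
\]
Differentiate along the geodesic, keeping $Y$ and $Z$ parallel. Since $P^3=10\nabla_X\Pi$, the hypothesis becomes $(\nabla_X\underline R)(Y,Z,X,X)=0$ for all $X,Y,Z$ at all points of $U$. Differentiating this tensor identity twice, we see that
\[
T(a,b,c;v,w)=(\nabla^3_{a,b,c}\underline R)(Y,Z,v,w)
\]
is symmetric in $(v,w)$ and satisfies $T(a,b,v;v,v)=0$.

On the space of $5$-linear forms with these two properties, consider the linear map sending a form to its skew parts in $(a,b)$ and in $(b,c)$. It is injective by Lemma~\ref{killing}, so it has a linear left inverse. By the Ricci identity, the two skew parts of our $T$ are components of
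\[
R(a,b)\cdot\nabla\underline R\qquad\text{and}\qquad(\nabla_aR)(b,c)\cdot\underline R+R(b,c)\cdot\nabla_a\underline R,
\]
where the dot is the action of endomorphisms on tensors as derivations.

Now fix $X\in V$ and transport all tensors along $\gamma$ to $V$. We have shown that $\nabla^3R=F(R,\nabla R)$ for a bilinear map $F$ independent of $t$. Hence
\[
\frac{d}{dt}\big(R,\nabla R,\nabla^2R\big)=\big(\iota_X\nabla R,\ \iota_X\nabla^2R,\ \iota_XF(R,\nabla R)\big),
\]
where $\iota_X$ inserts the constant vector $X$ in the first slot. This is a polynomial differential equation. So $R$, and with it $\Pi$, is analytic on $I$, and the proof of Theorem~\ref{main}(ii) applies. The last assertion follows by combining this with Theorem~\ref{main}(i).
\end{proof}

\section{Ricci-type connections and symplectic surfaces}

Let $\dim M=2n$ and $\Ric(Y,Z)=\tr R(Y,\cdot\,)Z$.

\begin{definition}
A symplectic connection is \textbf{preferred} \cite{BC} if $(\nabla_X\Ric)(X,X)=0$ for all $X$, that is, if $\Ric(\dot\gamma,\dot\gamma)$ is constant along each geodesic. For $n\geq2$, it is of \textbf{Ricci-type} if
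\begin{equation}\label{ricci}
\begin{split}
-2(n+1)\underline R(X,Y,Z,W)={}&2\omega(X,Y)\Ric(Z,W)\\
&+\omega(X,Z)\Ric(Y,W)+\omega(X,W)\Ric(Y,Z)\\
&-\omega(Y,Z)\Ric(X,W)-\omega(Y,W)\Ric(X,Z).
\end{split}
\end{equation}
\end{definition}

Every Ricci-type connection is preferred \cite[Lemma~1]{CGHR}. We keep the notation of Section~\ref{proof}. The homotopy argument of the Poincar\'e lemma gives a test that is linear in $J$.

\begin{proposition}\label{radial}
If $f(t)=\omega_x(X,J(t)v)$ is odd for all $X,v\in V$, then $s_x^*\omega=\omega$ on $U$.
\end{proposition}

\begin{proof}
The vector $(d\exp_x)_{tX}X=\dot\gamma(t)$ is parallel, so $f(t)=t\,\Omega_{tX}(X,v)$. The hypothesis therefore says that the closed form $\beta=\Omega-(-\Id)^*\Omega$ satisfies $\iota_E\beta=0$, where $E_Y=Y$ is the Euler field on $B$. By Cartan's formula $\mathcal L_E\beta=0$, that is, $\beta_Y=t^2\beta_{tY}$ for $0<t\leq1$. Letting $t\to0$ gives $\beta=0$.
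\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
In both cases,
\[
\omega(\dot\gamma,\Pi Y)=\lambda\,\omega(\dot\gamma,Y),\qquad\lambda=\frac{2}{n+1}\Ric(\dot\gamma,\dot\gamma).
\]
In case (i) this is \eqref{ricci} with $X=Z=W=\dot\gamma$. In case (ii) it follows from $\Pi\dot\gamma=0$ and the two-dimensional identity $\omega(\Pi\dot\gamma,Y)+\omega(\dot\gamma,\Pi Y)=(\tr\Pi)\,\omega(\dot\gamma,Y)$.

The connection is preferred, so $\lambda$ is constant. By \eqref{jacobi}, $f''=\lambda f$ and $f(0)=0$. Hence $f$ is odd, and Proposition~\ref{radial} applies at every point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} P.~Bieliavsky and M.~Willaert, \emph{Symplectic structures preserved by geodesic symmetries}, arXiv:2411.05702 (2024).

\bibitem{BC} F.~Bourgeois and M.~Cahen, \emph{A variational principle for symplectic connections}, J. Geom. Phys. \textbf{30} (1999), 233--265.

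\bibitem{CGHR} M.~Cahen, S.~Gutt, J.~Horowitz and J.~Rawnsley, \emph{Homogeneous symplectic manifolds with Ricci-type curvature}, J. Geom. Phys. \textbf{38} (2001), 140--151; arXiv:math/0006212.

\bibitem{CV} B.-Y.~Chen and L.~Vanhecke, \emph{Isometric, holomorphic and symplectic reflections}, Geom. Dedicata \textbf{29} (1989), 259--277.

\bibitem{DN} J.~E.~D'Atri and H.~K.~Nickerson, \emph{Divergence-preserving geodesic symmetries}, J. Differential Geom. \textbf{3} (1969), 467--476.

\bibitem{Ga} A.~V.~Gavrilov, \emph{The Taylor series related to the differential of the exponential map}, arXiv:1205.2868 (2012).

\bibitem{GRS} I.~Gelfand, V.~Retakh and M.~Shubin, \emph{Fedosov manifolds}, Adv. Math. \textbf{136} (1998), 104--140; arXiv:dg-ga/9707024.

\bibitem{JW} T.~Jentsch and G.~Weingart, \emph{Riemannian and K\"ahlerian normal coordinates}, arXiv:1707.06379 (2017).

\bibitem{SV} K.~Sekigawa and L.~Vanhecke, \emph{Symplectic geodesic symmetries on K\"ahler manifolds}, Quart. J. Math. Oxford \textbf{37} (1986), 95--103.

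\bibitem{Sz} Z.~I.~Szab\'o, \emph{Spectral theory for operator families on Riemannian manifolds}, Proc. Sympos. Pure Math. \textbf{54}, Part 3 (1993), 615--665.

\bibitem{Th} T.~Y.~Thomas, \emph{The fundamental theorem on quadratic first integrals}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 10--15.

\bibitem{Tm} G.~Thompson, \emph{Killing's equations in dimension two and systems of finite type}, Math. Bohem. \textbf{124} (1999), 401--420.

\end{thebibliography}

\end{document}
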